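# Auxetic checkerboards: the sharp stiffness threshold and the conformal regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Düll, Engl and Kreisbeck homogenized a nonlinearly elastic checkerboard with period $\varepsilon$, $p$-growth and stiffness contrast $\varepsilon^{-\beta}$. They showed that only affine deformations survive when $\beta>2p-2$, and asked whether this exponent is optimal. We prove that the exact threshold is $\beta_*=p$ for $p>2$ and $\beta_*=4$ for $p=2$. Their $\Gamma$-limit holds for all $\beta>\beta_*$, while non-affine conformal maps occur as limits for all $\beta\le\beta_*$. For strictly star-shaped domains and frame-indifferent energies we also compute the $\Gamma$-limit for every $0<\beta<\beta_*$, and at $\beta=p>2$, where a second-gradient term appears.

## 1. Introduction

### 1.1 The model

We identify $\mathbb R^2$ with $\mathbb C$, and $q\in\mathbb C$ with the matrix $(q|iq)$, written by columns. Thus $SO(2)=\mathbb S^1$. We write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$.

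Fix $a\in(0,1)$, and put $b=1-a$ and $m=\sqrt{a^2+b^2}$. For $k\in\mathbb Z^2$, the cell $\varepsilon(k+[0,1)^2)$ contains two stiff tiles
$$A_k=\varepsilon\big(k+(0,a)^2\big),\qquad B_k=\varepsilon\big(k+(a,1)^2\big),$$
and two soft tiles
$$P_k=\varepsilon\big(k+(0,a)\times(a,1)\big),\qquad P'_k=\varepsilon\big(k+(a,1)\times(0,a)\big).$$
Let $\Sigma_\varepsilon$ be the union of the stiff tiles, and let $z_T$ be the centre of a tile $T$. A *hinge* is a common vertex of an $A$-tile and a $B$-tile.

Let $\Omega$ be a bounded Lipschitz domain, $p\ge2$ and $\beta>0$. Admissible deformations preserve orientation and satisfy the Ciarlet–Nečas condition:
$$\mathcal A=\Big\{u\in W^{1,p}(\Omega;\mathbb C):\ \det\nabla u>0\text{ a.e.},\ \int_\Omega\det\nabla u\le|u(\Omega)|\Big\}.$$
On the space $L^p_0$ of $L^p$ maps with mean zero, set
$$I_\varepsilon(u)=\int_{\Omega\setminus\Sigma_\varepsilon}W(\nabla u)+\int_{\Omega\cap\Sigma_\varepsilon}V_\varepsilon(\nabla u)\quad\text{if }u\in\mathcal A,$$
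and $I_\varepsilon(u)=\infty$ otherwise. The densities are nonnegative, continuous on $\{\det>0\}$ and infinite elsewhere. We always make the assumptions of [DEK]:

**(W)** For $\det F>0$,
$$c^{-1}\big(|F|^p+\theta(\det F)\big)-c\le W(F)\le c\big(|F|^p+\theta(\det F)+1\big),$$
where $\theta:(0,\infty)\to[0,\infty)$ is convex and $\theta(xy)\le c(1+\theta(x))(1+\theta(y))$. Moreover, the envelope
$$W^{qc}(F)=\inf_{\psi\in W_0^{1,\infty}}\int_{(0,1)^2}W(F+\nabla\psi)$$
is polyconvex, that is, a convex lower semicontinuous function of $(F,\det F)$.

**(V)** $V_\varepsilon=0$ on $SO(2)$, and $V_\varepsilon(F)\ge c^{-1}\varepsilon^{-\beta}\operatorname{dist}^p(F,SO(2))$.

Let $K=\{F\in\mathbb C:m\le|F|\le1\}$. For $F\in K$ define $\phi=\phi(F)\in[0,\pi/2]$ by
$$|F|^2=a^2+b^2+2ab\cos\phi .$$
The solutions $s,t\in\mathbb S^1$ of $as+bt=F$ are
$$s_\pm(F)=\frac{F}{a+be^{\pm i\phi}},\qquad t_\pm(F)=e^{\pm i\phi}s_\pm(F).$$
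Put
$$\mathcal W(s,t)=ab\big(W^{qc}(s|it)+W^{qc}(t|is)\big),\qquad W_{\rm hom}(F)=\min_\pm\mathcal W\big(s_\pm(F),t_\pm(F)\big),$$
and
$$I_{\rm aff}(u)=\begin{cases}|\Omega|\,W_{\rm hom}(F)&\text{if }\nabla u\equiv F\in K,\\ \infty&\text{otherwise.}\end{cases}$$

### 1.2 Previous results

To my knowledge, the best result for this model is that of Düll, Engl and Kreisbeck [DEK, Theorem 1.1]: **if $\beta>2p-2$, then $I_\varepsilon$ $\Gamma$-converges to $I_{\rm aff}$.** The arXiv version states this for $p\ge2$, but its compactness result (Proposition 3.8) assumes $p>2$. Remark 1.2(b) there asks whether $2p-2$ is optimal, and notes that no other limit deformations were known for smaller $\beta$.

Conformal maps are known to be the soft modes of related models of rotating squares.

- Czajkowski, Coulais, van Hecke and Rocklin [CCHR] and Zheng et al. [Z+] obtained them by formal coarse-graining. The paper [CCHR] proposes an energy $\int M(|u'|)+\tilde M(|u'|)|u''|^2$ on conformal maps.
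- Li and Kohn [LK] proved that the effective energy of a spring lattice of rotating squares vanishes exactly on isotropic compressions. Their model has no soft phase and no injectivity constraint, and their result concerns the leading-order energy.

For linear checkerboards, effective moduli of the order of the square root of the contrast are classical [Ke, Dy, BK]. Seppecher [Se] has announced results on joint limits of period and contrast for linearly elastic checkered patterns.

### 1.3 New results

Define
$$\beta_*=p\quad\text{if }p>2,\qquad\qquad\beta_*=4\quad\text{if }p=2 .$$
Let $\mathcal C$ be the set of injective holomorphic maps $u:\Omega\to\mathbb C$ with mean zero and $m\le|u'|\le1$. Call $u\in\mathcal C$ *regular* if it extends to an injective holomorphic map with $m<|u'|<1$ on a neighbourhood of $\overline\Omega$. Non-affine regular maps exist on every $\Omega$: take $Fz+\tau z^2+\text{const}$ with $m<F<1$ and $\tau\neq0$ small.

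Condition (V) is only a lower bound, so any optimality statement needs a matching upper bound. We use the following one.

**(V₊)** For each $\Lambda>1$ there is $C_\Lambda$ such that $V_\varepsilon(F)\le C_\Lambda\varepsilon^{-\beta}\operatorname{dist}^p(F,SO(2))$ whenever $\Lambda^{-1}\le\det F\le\Lambda$.

**Theorem 1 (sharp threshold).** *Let $p\ge2$ and $\beta>0$.*

*(a) Every sequence with $\sup_\varepsilon I_\varepsilon(u_\varepsilon)<\infty$ has a subsequence converging weakly in $W^{1,p}$ to some $u\in\mathcal C$.*

*(b) If $\beta>\beta_*$, then $u$ is affine.*

*(c) If $\beta\le\beta_*$ and (V₊) holds, then every regular map is the weak limit of a sequence of bounded energy.*

At $\beta=p>2$ the limit depends on the stiff material, about which we then assume:

**(V₀)** $V_\varepsilon=\varepsilon^{-p}V$, where $V(RF)=V(F)$ for $R\in SO(2)$ and $V(\mathrm{Id}+G)=Q(G)+o(|G|^p)$. Here $Q$ is convex and $Q(\tau G)=|\tau|^pQ(G)$ for $\tau\in\mathbb R$.

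Let $\square=(-\frac12,\frac12)^2$. Its vertices are $\omega/2$ with $\omega\in\{\pm1\pm i\}$. Put $\chi(\omega)=\omega_1\omega_2$, and define
$$\mathsf h(v)=\sum_\omega\chi(\omega)\,v(\omega/2),\qquad \Phi(\eta)=\inf\Big\{\int_\square Q(\nabla v):\ v\in W^{1,p}(\square;\mathbb C),\ \mathsf h(v)=\eta\Big\},$$
$$H_\pm(F,\xi)=\min\big\{a^2\Phi(\eta_A)+b^2\Phi(\eta_B):\ a\,s_\pm(F)\,\eta_A-b\,t_\pm(F)\,\eta_B=\xi\big\}.$$
If $u\in\mathcal C$ is not affine, then $m<|u'|<1$ in $\Omega$ by the open mapping theorem, and we set
$$\mathcal H(u)=\min_\pm\int_\Omega\big(\cot\phi(u')\big)^p\,H_\pm(u',u'')\,dx .$$
For affine $u$ we set $\mathcal H(u)=0$. We shall see that $H_\pm(F,\xi)$ is comparable to $|\xi|^p$.

We call $\Omega$ *strictly star-shaped* if there is $z_0$ with $z_0+\tau(\overline\Omega-z_0)\subset\Omega$ for all $0<\tau<1$. Convex domains have this property.

**Theorem 2 ($\Gamma$-limits).** *The following hold in the strong topology of $L^p_0$.*

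*(a) If $\beta>\beta_*$, then $I_\varepsilon$ $\Gamma$-converges to $I_{\rm aff}$.*

*In (b) and (c), assume that $\Omega$ is strictly star-shaped and that $W(RF)=W(F)$ for $R\in SO(2)$.*

*(b) If $0<\beta<\beta_*$ and (V₊) holds, the $\Gamma$-limit is $\int_\Omega W_{\rm hom}(u')$ on $\mathcal C$, and $\infty$ elsewhere.*

*(c) If $\beta=p>2$ and (V₀) holds, the $\Gamma$-limit is $\int_\Omega W_{\rm hom}(u')+\mathcal H(u)$ on $\mathcal C$, and $\infty$ elsewhere.*

For $p>2$, this extends the theorem of [DEK] from $\beta>2p-2$ to the optimal range $\beta>p$, with no additional hypothesis. For $p=2$, its conclusion is true for $\beta>4$ and false in general for $2<\beta\le4$. Part (c) is a rigorous counterpart, with $p$-growth, of the energy proposed in [CCHR]. At the single point $(p,\beta)=(2,4)$ we prove that non-affine limits occur, but we do not identify the $\Gamma$-limit.

An example satisfying all the hypotheses on the densities is
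$$W(F)=|F|^p+\frac1{\det F},\qquad V_\varepsilon(F)=\varepsilon^{-\beta}\big(\operatorname{dist}^p(F,SO(2))+|\log\det F|^p\big).$$

The proof of rigidity rests on the fact that the rotations of the tiles satisfy approximate discrete Cauchy–Riemann equations. Since they have modulus one, a summation by parts controls their discrete gradient. For $p=2$ a hinge can also be pulled open, and it then acts as a spring of stiffness $\varepsilon^{-\beta/2}$. This doubles the threshold.

## 2. Preliminaries

We use four published results.

**(T1)** [FJM; CS, §2.4 for $p\ne2$]. For every square $T$ and $v\in W^{1,p}(T;\mathbb C)$ there is $q\in\mathbb S^1$ with $\|\nabla v-q\|_{L^p(T)}\le C_p\|\operatorname{dist}(\nabla v,SO(2))\|_{L^p(T)}$.

**(T2)** [Mü]. If $v_n\rightharpoonup v$ in $W^{1,2}(U;\mathbb C)$ and $\det\nabla v_n\ge0$, then $\det\nabla v_n\rightharpoonup\det\nabla v$ in $L^1(U')$ for every $U'\Subset U$.

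**(T3)** [FG, Chapter 5]. A map $v\in W^{1,2}(U;\mathbb C)$ with $\det\nabla v>0$ a.e. has a continuous representative, which we always use, and satisfies the area formula. If $U$ is bounded and $v$ is continuous on $\overline U$, then $\deg(v,U,y)=\#v^{-1}(y)$ for a.e. $y\notin v(\partial U)$. In particular, the Ciarlet–Nečas condition says that almost every point has at most one preimage.

**(T4)** [CD, Theorem 2.1]. Under the growth conditions in (W), for every rectangle $P$, every $w\in W^{1,p}(P;\mathbb C)$ and every $\tau>0$ there is $\tilde w\in w+W^{1,p}_0(P;\mathbb C)$ with $\int_PW(\nabla\tilde w)\le\int_PW^{qc}(\nabla w)+\tau$.

The function $W^{qc}$ is finite and separately convex on $\{\det>0\}$, hence continuous there. It is infinite elsewhere, because the determinant is a null Lagrangian. Since $\det(s|it)=\operatorname{Re}(\bar st)$, we have $W_{\rm hom}(F)=\infty$ when $|F|=m$.

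Throughout, $Z=(-1,2)^2$ and $r_0=\frac14\min\{a,b\}$.

**Lemma 3 (mismatch at a hinge).** *Let $\varepsilon=1$ and $v\in W^{1,p}(Z;\mathbb C)$. For each stiff tile $T\subset Z$ let $q_T\in\mathbb S^1$, and put*
$$R_T(z)=q_T(z-z_T)+\frac1{|T|}\int_Tv,\qquad\sigma^p=\sum_T\int_T|\nabla v-q_T|^p .$$
*If the hinge $j\in[0,1]^2$ joins the tiles $A$ and $B$, then*
$$|R_A(j)-R_B(j)|^2\le\begin{cases}C\sigma^2&\text{if }p>2,\\ C\sigma\,\big(1+\|\nabla v\|_{L^2(Z)}\big)&\text{if }p=2.\end{cases}$$

*Proof.* If $p>2$, then $v$ is continuous, and $|v-R_T|\le C\sigma$ on $\overline T$ by the Morrey and Poincaré inequalities.

Let $p=2$, and take $j$ as the origin. For $0<r\le r_0$, let $f_T(r)$ be the mean of $v(z)-q_Tz$ over the quarter circle $T\cap\{|z|=r\}$. Put $f=f_A-f_B$. For a.e. $r$ we have $|f(r)|\le2r+\int_{|z|=r}|\nabla v|$. The Cauchy–Schwarz inequality on circles therefore gives
$$\int_0^{r_0}|f|^2\,\frac{dr}r\le C\big(1+\|\nabla v\|_{L^2}^2\big),\qquad\int_0^{r_0}|f'|^2\,r\,dr\le C\sigma^2 .$$
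The first bound implies $\liminf_{r\to0}|f(r)|=0$. Hence
$$|f(r_0)|^2\le2\int_0^{r_0}|f|\,|f'|\,dr\le C\sigma\big(1+\|\nabla v\|_{L^2}\big).$$
The trace and Poincaré inequalities give $|f_T(r_0)-R_T(j)|\le C\sigma$. Since $\sigma\le C(1+\|\nabla v\|_{L^2})$, the claim follows. ∎

## 3. Rigidity

In this section we assume only that
$$u_\varepsilon\rightharpoonup u\ \text{ in }W^{1,p}(\Omega;\mathbb C),\qquad\int_{\Omega\cap\Sigma_\varepsilon}\operatorname{dist}^p(\nabla u_\varepsilon,SO(2))\le C\varepsilon^\beta. \tag{1}$$
By (W), (V) and Poincaré's inequality, every sequence of bounded energy has a subsequence satisfying (1).

For each stiff tile $T\subset\Omega$, choose $q_T$ by (T1), and let $R_T$ be the rigid motion with gradient $q_T$ and the same mean on $T$ as $u_\varepsilon$. Write $s_k=q_{A_k}$ and $t_k=q_{B_k}$. Let $s_\varepsilon,t_\varepsilon$ be the functions equal to $s_k,t_k$ on the cell with index $k$. For $\nu\in\{1,i\}$ put $D_\nu f_k=f_{k+\nu}-f_k$. Finally, set
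$$\kappa=\varepsilon^{\beta/\beta_*}.$$

**Proposition 4.** *Assume (1).*

*(i) For every $\Omega'\Subset\Omega$ and small $\varepsilon$,*
$$\varepsilon^2\sum_{\varepsilon k\in\Omega'}\sum_\nu\big(|D_\nu s_k|^2+|D_\nu t_k|^2\big)\le C_{\Omega'}(\kappa^2+\varepsilon\kappa). \tag{2}$$

*(ii) The map $u$ is holomorphic, and $as_\varepsilon+bt_\varepsilon\to u'$ in $L^2_{\rm loc}$.*

*(iii) If $\beta\ge\beta_*$, then along a subsequence $s_\varepsilon\to s$ and $t_\varepsilon\to t$ in $L^2_{\rm loc}$, with $s,t\in W^{1,2}_{\rm loc}(\Omega;\mathbb S^1)$. If $\beta>\beta_*$, then $s,t$ are constant and $u$ is affine.*

*Proof.* (i) We consider only indices with $\varepsilon(k+Z)\subset\Omega$. Let $d_k$ be the maximum of $\varepsilon^{-1}|R_A(j)-R_B(j)|$ over the hinges $j$ in the closed cell $k$. Apply Lemma 3 to
$$v_k(y)=\varepsilon^{-1}u_\varepsilon(\varepsilon k+\varepsilon y),\qquad y\in Z,$$
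and call the resulting error $\sigma_k$. By (1) and (T1),
$$\varepsilon^2\sum_k\sigma_k^p\le C\varepsilon^\beta,\qquad\varepsilon^2\sum_k\|\nabla v_k\|^p_{L^p(Z)}\le C. \tag{3}$$
Hölder's inequality bounds $\varepsilon^2\sum d_k^2$ by $C\varepsilon^{2\beta/p}$ if $p>2$, and by $C\varepsilon^{\beta/2}$ if $p=2$. In both cases
$$\varepsilon^2\sum_kd_k^2\le C\kappa^2. \tag{4}$$

The neighbours of $P_k$, listed counterclockwise from the bottom, are $A_k,B_k,A_{k+i},B_{k-1}$. Those of $P_k'$ are $B_{k-i},A_{k+1},B_k,A_k$. Around a soft tile, the increments of the four rigid motions and the four mismatches add up to zero. Hence the quantities
$$e^i_k=aD_is_k-ib(t_k-t_{k-1}),\qquad e^1_k=aD_1s_k+ib(t_k-t_{k-i}) \tag{5}$$
satisfy $|e_k^\nu|\le4d_k$. The equations $e^\nu_k=0$ are the classical discrete Cauchy–Riemann equations [Du].

The terms containing $t$ cancel in the discrete divergence of (5):
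$$\sum_\nu(e^\nu_k-e^\nu_{k-\nu})=a\,\Delta s_k,\qquad\Delta s_k:=\sum_\nu(s_{k+\nu}+s_{k-\nu}-2s_k).$$
Since all $s_k$ have modulus one,
$$-\operatorname{Re}(\bar s_k\,\Delta s_k)=\frac12\sum_\nu\big(|D_\nu s_k|^2+|D_\nu s_{k-\nu}|^2\big).$$
Take $\zeta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $\overline{\Omega'}$. Put $\zeta_k=\zeta(\varepsilon k)$ and $\zeta_k^\nu=\frac12(\zeta_k+\zeta_{k+\nu})$. Multiplying the last identity by $a\zeta_k$ and summing by parts gives
$$a\sum_{k,\nu}\zeta^\nu_k|D_\nu s_k|^2=\operatorname{Re}\sum_{k,\nu}e_k^\nu\,D_\nu(\zeta\bar s)_k\le\sum_{k,\nu}|e_k^\nu|\big(\zeta_k^\nu|D_\nu s_k|+|D_\nu\zeta_k|\big).$$
We absorb the first term on the right by Young's inequality. Then $|D_\nu\zeta_k|\le C\varepsilon$ and (4) give (2) for $s$. The estimate for $t$ follows from (5).

(ii) Put $\tilde u_k=R_{A_k}(\varepsilon k)$. Following the bottom and left sides of the cell $k$, we find
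$$\varepsilon^{-1}D_1\tilde u_k=as_k+bt_{k-i}+O(d_k),\qquad\varepsilon^{-1}D_i\tilde u_k=i(as_k+bt_{k-1})+O(d_k).$$
Let $\tilde u_\varepsilon$ be the piecewise bilinear map with $\tilde u_\varepsilon(\varepsilon k)=\tilde u_k$. Since $\kappa\to0$, (2) and (4) give
$$\bar\partial\tilde u_\varepsilon\to0,\qquad\partial\tilde u_\varepsilon-(as_\varepsilon+bt_\varepsilon)\to0\qquad\text{in }L^2_{\rm loc}.$$
The value $\tilde u_k$ is within $\varepsilon$ of the mean of $u_\varepsilon$ on $A_k$. Poincaré's inequality on each cell therefore gives $\tilde u_\varepsilon\to u$ in $L^2_{\rm loc}$. Thus $\bar\partial u=0$. For $\zeta\in C_c^\infty(\Omega)$, Plancherel's theorem gives
$$\|\partial(\zeta(\tilde u_\varepsilon-u))\|_{L^2}=\|\bar\partial(\zeta(\tilde u_\varepsilon-u))\|_{L^2}\to0 .$$
Hence $\partial\tilde u_\varepsilon\to u'$ in $L^2_{\rm loc}$.

(iii) By (2), the piecewise bilinear interpolants of $(s_k)$ and $(t_k)$ differ from $s_\varepsilon$ and $t_\varepsilon$ by $o(1)$ in $L^2_{\rm loc}$. Their local Dirichlet integrals are at most $C\big((\kappa/\varepsilon)^2+\kappa/\varepsilon\big)$. This is bounded if $\beta\ge\beta_*$ and tends to zero if $\beta>\beta_*$. Rellich's theorem and (ii) complete the proof. ∎

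This proves Theorem 1(b). Neither orientation preservation nor injectivity was used.

## 4. Compactness and the energy of the soft tiles

**Proposition 5.** *If $u_\varepsilon\in\mathcal A\cap L^p_0$ satisfies (1), then $u\in\mathcal C$ and*
$$\liminf_{\varepsilon\to0}\int_{\Omega\setminus\Sigma_\varepsilon}W(\nabla u_\varepsilon)\ge\int_\Omega W_{\rm hom}(u').$$

*Proof.* Pass to a subsequence realizing the lower limit. For $x$ in the cell $k$, put $v_\varepsilon^x=v_k$ and
$$S_\varepsilon(x)=\int_Z|\nabla v^x_\varepsilon|^p,\qquad E_\varepsilon(x)=\int_{P\cup P'}W(\nabla v_\varepsilon^x),$$
where $P,P'$ are the soft tiles of the unit cell. By (2), (3) and Proposition 4(ii), a further subsequence has the following properties for a.e. $x$:

- $\nabla v^x_\varepsilon-s_\varepsilon(x)\to0$ in $L^p$ on every $A$-tile in $Z$;
- $\nabla v^x_\varepsilon-t_\varepsilon(x)\to0$ in $L^p$ on every $B$-tile in $Z$;
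- $as_\varepsilon(x)+bt_\varepsilon(x)\to u'(x)$.

By (3) and Fatou's lemma, also $\liminf S_\varepsilon(x)<\infty$ for a.e. $x$.

Fix such an $x$, and any subsequence along which $S_\varepsilon(x)$ is bounded. After extracting again and subtracting constants, we have $s_\varepsilon(x)\to s$, $t_\varepsilon(x)\to t$ and $v_\varepsilon^x\rightharpoonup v$ in $W^{1,p}(Z)$. Here $as+bt=u'(x)$.

On each stiff tile, $v$ is a rigid motion with gradient $s$ or $t$. By Lemma 3 with $\sigma=0$, these motions agree at the hinges in $[0,1]^2$. So the trace of $v$ on $\partial P$ is that of an affine map with gradient $(s|it)$. By (T2) and the null Lagrangian property,
$$\frac1{|P|}\int_P\big(\nabla v^x_\varepsilon,\det\nabla v^x_\varepsilon\big)\to\big((s|it),\operatorname{Re}(\bar st)\big).$$
The same holds on $P'$ with $(t|is)$. In particular $\operatorname{Re}(\bar st)\ge0$, so $u'(x)\in K$. Polyconvexity and Jensen's inequality give, along this subsequence,
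$$\liminf E_\varepsilon(x)\ge\mathcal W(s,t)\ge W_{\rm hom}(u'(x)).$$

It follows that $\liminf(E_\varepsilon+\tau S_\varepsilon)\ge W_{\rm hom}(u')$ a.e., for every $\tau>0$. Fatou's lemma on $\Omega'\Subset\Omega$ and (3) yield
$$\int_{\Omega'}W_{\rm hom}(u')\le\liminf\int_{\Omega\setminus\Sigma_\varepsilon}W(\nabla u_\varepsilon)+C\tau .$$
Letting $\tau\to0$ and $\Omega'\uparrow\Omega$ proves the inequality.

It remains to prove injectivity. For $0\le\psi\in C_c(\mathbb C)$, (T3) gives $\int_{\Omega'}\psi(u_\varepsilon)\det\nabla u_\varepsilon\le\int\psi$. The first factor converges boundedly in measure, and the second converges weakly in $L^1(\Omega')$ by (T2). Hence $\int_\Omega\psi(u)|u'|^2\le\int\psi$, so almost every point has at most one preimage under $u$. Since $u$ is an open map, it is injective. ∎

This proves Theorem 1(a).

## 5. The energy of the stiff tiles at $\beta=p>2$

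Let $u$ be holomorphic with $m<|u'|<1$. Fix a sign, and put
$$s=s_\pm(u'),\qquad t=t_\pm(u'),\qquad\varphi=\pm\phi(u'),\qquad g=as-bt.$$
Then $g\,\overline{u'}=a^2-b^2-2iab\sin\varphi$ and $u'\,\overline{u'}=a^2+b^2+2ab\cos\varphi$. Applying $\partial$ to both identities gives
$$i\,\partial g=-(\cot\varphi)\,u''. \tag{6}$$

Now assume (V₀). The function $\Phi$ is finite, convex, even and $p$-homogeneous. By (V), $Q(G)\ge c^{-1}|\operatorname{sym}G|^p$. The functional $\mathsf h$ is continuous on $W^{1,p}(\square)$ and vanishes on affine maps, so Korn's inequality gives $\Phi(\eta)\ge C^{-1}|\eta|^p$. Consequently $H_\pm$ is continuous, is even and $p$-homogeneous in $\xi$, and is comparable to $|\xi|^p$.

**Proposition 6.** *Let $\beta=p>2$ and assume (V₀). If $u_\varepsilon\in\mathcal A\cap L^p_0$ satisfies (1), then*
$$\liminf_{\varepsilon\to0}\int_{\Omega\cap\Sigma_\varepsilon}V_\varepsilon(\nabla u_\varepsilon)\ge\mathcal H(u).$$

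*Proof.* We may assume that $u$ is not affine and that the lower limit is a limit. Let $s,t$ be as in Proposition 4(iii). The function $\operatorname{Im}(\bar st)/\sin\phi(u')$ lies in $W^{1,2}_{\rm loc}$ and takes only the values $\pm1$, so it is constant. Thus $(s,t)=(s_\pm(u'),t_\pm(u'))$ with one sign throughout $\Omega$.

*Step 1: linearization.* For a stiff tile $T\subset\Omega$ of side $\ell\varepsilon$, where $\ell\in\{a,b\}$, define $v_T$ on $\square$ by
$$(u_\varepsilon-R_T)(z_T+\ell\varepsilon y)=\ell\varepsilon^2q_T\,v_T(y).$$
For the other tiles set $v_T=0$. On $T\subset\Omega$ we have $\nabla u_\varepsilon=q_T(\mathrm{Id}+\varepsilon\nabla v_T)$. By (1), (T1) and Poincaré's inequality, $\varepsilon^2\sum_T\|v_T\|^p_{W^{1,p}}\le C$.

Let $v_\varepsilon^A(x)=v_{A_k}$ and $v_\varepsilon^B(x)=v_{B_k}$ for $x$ in the cell $k$. Along a subsequence these converge weakly in $L^p(\Omega;W^{1,p}(\square))$ to limits $v^A,v^B$. Put $\eta_A=\mathsf h(v^A)$ and $\eta_B=\mathsf h(v^B)$.

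We truncate as in [FJM]. Let $G_\varepsilon$ equal $\nabla_yv^A_\varepsilon$ where $|\nabla_yv_\varepsilon^A|\le\varepsilon^{-1/2}$, and zero elsewhere. Then $G_\varepsilon\rightharpoonup\nabla_yv^A$ in $L^p(\Omega\times\square)$, and
$$\varepsilon^{-p}V(\mathrm{Id}+\varepsilon\nabla_yv_\varepsilon^A)\ge Q(G_\varepsilon)-o(1)|G_\varepsilon|^p .$$
The same applies to the $B$-tiles. Convexity of $Q$ and the definition of $\Phi$ give
$$\liminf\int_{\Omega\cap\Sigma_\varepsilon}V_\varepsilon(\nabla u_\varepsilon)\ge\int_\Omega a^2\Phi(\eta_A)+b^2\Phi(\eta_B). \tag{7}$$

*Step 2: compatibility.* Put $h_T=\ell q_T\mathsf h(v_T)$. The increments of $u_\varepsilon$ along the top and bottom sides of $T$, from left to right, have the form $\varepsilon X_T\pm\frac12\varepsilon^2h_T$. Those along the right and left sides, upwards, have the form $\varepsilon Y_T\pm\frac12\varepsilon^2h_T$. Here
$$|X_T-\ell q_T|+|Y_T-i\ell q_T|\le C\varepsilon\|v_T\|_{W^{1,p}}.$$
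The increments around $P_k$ add up to zero, so
$$\frac{X_{A_k}-X_{A_{k+i}}}\varepsilon+\frac{Y_{B_k}-Y_{B_{k-1}}}\varepsilon+\frac{h_{A_k}+h_{A_{k+i}}-h_{B_k}-h_{B_{k-1}}}2=0 .$$
Regard the terms as functions constant on cells, and pass to the limit in distributions. Do the same for $P_k'$. With $\xi=as\eta_A-bt\eta_B$ we obtain
$$-a\partial_2s+ib\partial_1t+\xi=0,\qquad-b\partial_2t+ia\partial_1s-\xi=0 .$$
Subtracting gives $2\xi=(\partial_2+i\partial_1)g=2i\partial g$. By (6), the integrand in (7) is at least $(\cot\phi(u'))^pH_\pm(u',u'')$. ∎

## 6. Constructions

In this section $u\in\mathcal C$ is either regular, or affine with $|u'|>m$. Fix a sign, and let $s=s_\pm(u')$, $t=t_\pm(u')$ and $g=as-bt$.

Choose an open set $U\Supset\Omega$ and a compact neighbourhood of $\overline U$ on which $u$ is injective, $u,s,t$ are smooth, and $\operatorname{Re}(\bar st)$ has a positive lower bound. All constructions take place in this neighbourhood and are then restricted to $\overline U$.

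Let $\Pi_\varepsilon$ be the union of the soft tiles that meet $\Omega$. Define $F_\varepsilon=(s|it)(\varepsilon k)$ on $P_k$ and $F_\varepsilon=(t|is)(\varepsilon k)$ on $P_k'$. These matrices lie in a fixed compact subset of $\{\det>0\}$. By convergence of Riemann sums,
$$\int_{\Pi_\varepsilon}W^{qc}(F_\varepsilon)\to\int_\Omega\mathcal W(s,t). \tag{8}$$

### 6.1 Relaxation and injectivity

As in [DEK], we relax the soft tiles using (T4).

**Lemma 7.** *Let $w_\varepsilon$ be Lipschitz maps converging to $u$ uniformly on $\overline U$, with $\Lambda^{-1}\le\det\nabla w_\varepsilon\le\Lambda$ a.e. Then there are $u_\varepsilon\to u$ in $L^p_0$ such that, for small $\varepsilon$,*
$$I_\varepsilon(u_\varepsilon)\le\int_{\Pi_\varepsilon}W^{qc}(\nabla w_\varepsilon)+\int_{\Omega\cap\Sigma_\varepsilon}V_\varepsilon(\nabla w_\varepsilon)+\varepsilon .$$

*Proof.* Modify $w_\varepsilon$ by (T4) on each tile $P\subset\Pi_\varepsilon$, with total energy error at most $\varepsilon$, and call the result $u_\varepsilon$. Its Jacobian is positive a.e., so it is continuous by (T3).

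Outside the convex hull of $w_\varepsilon(\partial P)$, the degree of $u_\varepsilon$ on $P$ vanishes. By (T3), the integral of $\det\nabla u_\varepsilon$ is zero over the open subset of $P$ that is mapped outside this hull. That subset is therefore empty. Hence $u_\varepsilon\to u$ uniformly on $\overline U$.

The compact sets $u(\overline\Omega)$ and $u(\partial U)$ are disjoint. So for small $\varepsilon$ and every $y\in u_\varepsilon(\Omega)$,
$$\deg(u_\varepsilon,U,y)=\deg(u,U,y)\le1 .$$
By (T3), $u_\varepsilon|_\Omega\in\mathcal A$. Finally, subtract the mean. ∎

If $u$ is affine, we use the exact mechanism, as in [DEK]:
$$w_\varepsilon(x)=u(0)+f(x_1)+if(x_2), \tag{9}$$
where $f(0)=0$, $f'=s$ on $\varepsilon(\mathbb Z+(0,a))$ and $f'=t$ elsewhere. The stiff energy of (9) is zero, and its gradient on the soft tiles is $F_\varepsilon$. With the optimal sign, Lemma 7 and (8) give a sequence with
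$$\limsup I_\varepsilon(u_\varepsilon)\le|\Omega|\,W_{\rm hom}(u'),\qquad\text{for every }\beta>0. \tag{10}$$
From now on $u$ is regular.

### 6.2 The case $p>2$

Let $\eta_A,\eta_B$ be any smooth functions with
$$as\eta_A-bt\eta_B=i\partial g, \tag{11}$$
and put $\mu=\frac18(as\eta_A+bt\eta_B)-\frac i{16}u''$.

*Hinges.* If the hinge $j$ joins $A$ and $B$, then $j=z_A+a\varepsilon\omega/2=z_B-b\varepsilon\omega/2$ for some $\omega\in\{\pm1\pm i\}$. Define
$$w_\varepsilon(j)=\Big(u+\frac{\varepsilon\omega}4\,g+\varepsilon^2\chi(\omega)\,\mu\Big)\Big(\frac{z_A+z_B}2\Big).$$
We expand about $z_A$, using $\frac12(z_A+z_B)=z_A+\varepsilon\omega/4$, $\omega^2=2i\chi(\omega)$ and $|\omega|^2=2$:
$$w_\varepsilon(j)=\Big[u+\frac{\varepsilon^2}8\bar\partial g+\frac{\varepsilon\omega}4(u'+g)+\varepsilon^2\chi(\omega)\Big(\frac i{16}u''+\frac i8\partial g+\mu\Big)\Big](z_A)+O(\varepsilon^3).$$
The expansion about $z_B$ is the same, with $(\omega,g)$ replaced by $(-\omega,-g)$.

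Let $(\ell,q_T,\eta_T)$ be $(a,s(z_T),\eta_A(z_T))$ for an $A$-tile and $(b,t(z_T),\eta_B(z_T))$ for a $B$-tile. Since $u'+g=2as$ and $u'-g=2bt$, (11) shows that for each stiff tile there is a constant $c_T$ with
$$w_\varepsilon\Big(z_T+\ell\varepsilon\frac\omega2\Big)=c_T+\ell\varepsilon q_T\Big(\frac\omega2+\varepsilon\,\frac{\chi(\omega)\eta_T}4\Big)+O(\varepsilon^3)\qquad\text{for all four }\omega. \tag{12}$$

*Stiff tiles.* Choose maps $v_T$ on $\overline\square$ with uniformly bounded Lipschitz constants and
$$v_T(\omega/2)=\chi(\omega)\eta_T/4. \tag{13}$$
One choice is $v_T(y)=\eta_Ty_1y_2$. Define $w_\varepsilon(z_T+\ell\varepsilon y)$ as $c_T+\ell\varepsilon q_T(y+\varepsilon v_T(y))$ plus the bilinear interpolant of the errors in (12). Then
$$\nabla w_\varepsilon=q_T\big(\mathrm{Id}+\varepsilon\nabla v_T+O(\varepsilon^2)\big)\quad\text{on }T. \tag{14}$$

*Soft tiles.* By (14), the map $z\mapsto w_\varepsilon(z)-F_\varepsilon z$ has Lipschitz constant $O(\varepsilon)$ on the boundary of each soft tile. Extend it to the tile with the same Lipschitz constant. Then $\nabla w_\varepsilon=F_\varepsilon+O(\varepsilon)$ there.

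The maps $w_\varepsilon$ satisfy the hypotheses of Lemma 7, and by (8),
$$\int_{\Pi_\varepsilon}W^{qc}(\nabla w_\varepsilon)\to\int_\Omega\mathcal W(s,t). \tag{15}$$
Under (V₊), the stiff energy is $O(\varepsilon^{p-\beta})$ by (14). This proves Theorem 1(c) for $p>2$. It also gives
$$\limsup I_\varepsilon(u_\varepsilon)\le\int_\Omega\mathcal W(s,t)\qquad\text{if }\beta<\beta_*. \tag{16}$$

*Optimal choices for $\beta=p$.* Assume (V₀) and fix $\tau>0$. We can choose smooth $\eta_A,\eta_B$ satisfying (11) and
$$a^2\Phi(\eta_A)+b^2\Phi(\eta_B)\le H_\pm(u',i\partial g)+\tau .$$
Indeed, by continuity this is possible near each point, with $\eta_A$ constant. The local choices can be combined by a partition of unity, because (11) is affine and $\Phi$ is convex.

Next, given $\eta\in\mathbb C$, choose a smooth $v$ on $\overline\square$ with $\mathsf h(v)=\eta$ and $\int_\square Q(\nabla v)<\Phi(\eta)+\tau$. This is possible by density, since $\mathsf h(y_1y_2)=1$. Replacing $v$ by $\frac12(v(y)+v(-y))$ preserves $\mathsf h(v)$, and does not increase the energy because $Q$ is convex and even. After subtracting a constant, $v(\omega/2)=\chi(\omega)\eta/4$.

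The map $v+(\tilde\eta-\eta)y_1y_2$ has the corresponding properties for all $\tilde\eta$ near $\eta$. By compactness, we can therefore choose uniformly Lipschitz $v_T$ satisfying (13) and $\int_\square Q(\nabla v_T)\le\Phi(\eta_T)+\tau$. Now (14), (V₀), (6), (15) and Lemma 7 give
$$\limsup I_\varepsilon(u_\varepsilon)\le\int_\Omega\Big(\mathcal W(s,t)+(\cot\phi(u'))^pH_\pm(u',u'')\Big)+2\tau|\Omega|. \tag{17}$$

### 6.3 The case $p=2$

We pull the stiff tiles apart by stretching their tips into long thin filaments. The Jacobian stays close to one, so no further assumption on $\theta$ is needed.

**Lemma 8 (opening the hinges).** *Let $\varepsilon=1$. For small $\delta>0$ and $N\ge\log(1/\delta)$, there is a Lipschitz map $\Psi:\mathbb C\to\mathbb C$ such that $\Psi(z+k)=\Psi(z)+(1+\delta)k$ for $k\in\mathbb Z^2$ and the following hold, with $C$ independent of $\delta$ and $N$.*

*(i) As $\delta\to0$, for any choice of $N=N(\delta)$, we have $\Psi\to\mathrm{id}$ locally uniformly, $\nabla\Psi\to\mathrm{Id}$ a.e., and $\det\nabla\Psi\to1$ in $L^\infty$.*

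*(ii) $|\nabla\Psi|\le C(1+\gamma)$ for a periodic function $\gamma\geq0$ with $\int_{(0,1)^2}\gamma^2\le C\delta^2N$.*

*(iii) On each stiff tile $T$, we have $\Psi(z)=z+\delta z_T$ outside a union $T^*$ of four corner triangles, and $\int_{T^*}(1+|\nabla\Psi|^2)\le C\delta^2/N$.*

*Proof.* *Step 1: away from the hinges.* Let $j$ join $A$ and $B$, with $z_B-z_A=\omega/2$. Use the coordinates
$$z=j+\frac\omega{\sqrt2}(x+iy)$$
on the square $\mathcal D_j=\{\max(|x|,|y|)<r_0\}$. These squares have disjoint closures. In $\mathcal D_j$, the tile $B$ is $\{x>|y|\}$ and the tile $A$ is $\{x<-|y|\}$.

Outside these squares, define $\Xi=z_T$ on each stiff tile $T$. On $\partial\mathcal D_j$, define $\Xi=\frac12(z_A+z_B)+\omega x/(4r_0)$. These prescriptions agree where they overlap. Extend $\Xi$ to a Lipschitz function on the remaining parts of the soft tiles, with $\Xi(z+k)=\Xi(z)+k$. This function does not depend on $\delta$ or $N$. Outside the squares, set $\Psi(z)=z+\delta\,\Xi(z)$.

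Inside $\mathcal D_j$ we shall set
$$\Psi=j+\frac\delta2(z_A+z_B)+\frac\omega{\sqrt2}(X+iY).$$
With $\alpha=\delta/\sqrt8$, continuity of $\Psi$ requires
$$(X,Y)=(x+\alpha x/r_0,\ y)\quad\text{on }\partial\mathcal D_j. \tag{18}$$

*Step 2: the profile.* Put $\rho=\alpha/N$ and $\rho_0=\rho e^{-N}$. For small $\delta$ we have $\rho<r_0/2$. Let
$$L(r)=\begin{cases}\rho r/\rho_0,&0\le r\le\rho_0,\\ \rho\big(1+\log(r/\rho_0)\big),&\rho_0\le r\le\rho,\\ r+\alpha,&r\ge\rho .\end{cases}$$
This function is concave and $C^{1,1}$, and it satisfies
$$1\le L'\le L/r,\qquad r|L''|\le L',\qquad r\le L\le r+\alpha .$$
Define
$$L_1(r)=\frac r{L'(r)},\qquad L_2(r)=\int_0^r\frac{\tau\,d\tau}{L(\tau)}.$$
Then $0<L_1'\le2$ and $0<L_2'\le1$ a.e., and $L_1(r)=r$ for $r\ge\rho$. Also,
$$|L_1(r)-r|\le\rho,\qquad|L_2(r)-r|\le\alpha\log(1+r/\alpha). \tag{19}$$

*Step 3: the map near a hinge.* Fix a smooth $\zeta:[0,r_0]\to[0,1]$ with $\zeta=1$ on $[0,r_0/2]$ and $\zeta(r_0)=0$. Put
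$$J(X,y)=L_2(y)-y+(L_1-L_2)\big(L^{-1}(X)\big).$$
For $x,y\ge0$, define
$$(X,Y)=\Big(L(x),\ \frac y{L'(x)}\Big)\qquad\text{if }y\le x\quad\text{(stiff sector)},$$
$$X=\frac{xL(y)}y,\qquad Y=y+\zeta(y)J(X,y)\qquad\text{if }x\le y\quad\text{(soft sector)}.$$
Both formulas give $(L(r),L_1(r))$ at $x=y=r$. We have $X=0$ for $x=0$ and $Y=0$ for $y=0$, so the map extends continuously by reflection in the two axes. It is linear near the origin, it is Lipschitz, and it satisfies (18).

*Step 4: estimates.* In the stiff sector the Jacobian equals $1$. In the soft sector, the factorization $(x,y)\mapsto(X,y)\mapsto(X,Y)$ shows that it equals
$$\frac{L(y)}y\Big(1+\zeta(y)\Big(\frac y{L(y)}-1\Big)+\zeta'(y)J\Big).$$
This is $1$ for $y\le r_0/2$. By (19), $J=O(\delta\log(1/\delta))$, so the Jacobian is $1+O(\delta\log(1/\delta))$ for $y\ge r_0/2$. The bounds of Step 2 also give $(X,Y)\to(x,y)$ uniformly.

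For small $\delta$, the map equals $(x+\alpha,y)$ near any fixed point with $0<y<x$. Near any fixed point with $0<x<y$, it equals
$$\big(x+\alpha x/y,\ y+\alpha\zeta(y)\log(x/y)\big).$$
This proves (i).

Let $r=\max(|x|,|y|)$. By Step 2, $|\nabla\Psi|\le CL'(r)$ in the stiff sectors and $|\nabla\Psi|\le CL(r)/r$ in all sectors. Take $\gamma=L(r)/r-1$ in each $\mathcal D_j$ and $\gamma=0$ elsewhere. Then
$$\int_{\mathcal D_j}\gamma^2=8\int_0^{r_0}(L-r)^2\,\frac{dr}r\le4\rho^2+8\alpha^2\log\frac{r_0}{\rho_0}\le C\delta^2N,$$
because $\log(r_0/\rho_0)=N+\log(r_0N/\alpha)\le CN$. This proves (ii).

Finally, let $T^*$ consist of the triangles $T\cap\{r\le\rho\}$ at the four corners of $T$. Then (iii) follows from $L'\ge1$ and
$$\int_0^\rho L'(r)^2\,2r\,dr=\rho^2(1+2N)\le3\alpha^2/N.\qquad∎$$

Now let $p=2$ and $0<\beta\le4$, and assume (V₊). Apply Lemma 8 with
$$\delta=M\varepsilon,\qquad N=\varepsilon^{-\beta/2},$$
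where $M$ is a large constant if $\beta=4$, and $M=|\log\varepsilon|$ if $\beta<4$. Put $\Psi_\varepsilon(z)=\varepsilon\Psi(z/\varepsilon)$.

*The separated checkerboard.* Let $\hat T=T+\delta z_T$, with centre $\hat z_T=(1+\delta)z_T$. The shifted $A$-tiles are products of intervals of length $a\varepsilon$, and the shifted $B$-tiles are products of intervals of length $b\varepsilon$. On each coordinate axis these $A$- and $B$-intervals alternate, separated by gaps of length $\delta\varepsilon/2$.

Each hinge has split into two points, which we join by a segment called a *link*. The shifted tiles and the links cut the rest of the plane into convex octagons, one for each soft tile. Each octagon contains a central rectangle, the product of an $A$-interval and a $B$-interval.

Define a map $\hat w_\varepsilon$ on each shifted tile by
$$\hat w_\varepsilon(z)=u(\hat z_T)+q_T(z-\hat z_T),$$
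where $q_T=s(\hat z_T)$ for $A$-tiles and $q_T=t(\hat z_T)$ for $B$-tiles. Extend it affinely along the links. The link from $\hat A$ to $\hat B$ is the vector $\delta\varepsilon\omega/2$, and $\hat z_B-\hat z_A=(1+\delta)\varepsilon\omega/2$. The increment of $\hat w_\varepsilon$ along this link is therefore
$$u(\hat z_B)-u(\hat z_A)-\frac{\varepsilon\omega}2\big(as(\hat z_A)+bt(\hat z_B)\big)=\frac{\delta\varepsilon\omega}2\big(u'(\hat z_A)+O(1/M)\big). \tag{20}$$

On an octagon, freeze $s,t,u'$ at its centre, and consider $w^0(x)=f(x_1)+if(x_2)$, where $f'$ equals $s$ on $A$-intervals, $t$ on $B$-intervals and $u'=as+bt$ on gaps. All three values are convex combinations of $s$ and $t$. Hence
$$\det\nabla w^0=\operatorname{Re}\big(\overline{f'(x_1)}\,f'(x_2)\big)\ge\operatorname{Re}(\bar st).$$

By (20), the tangential derivative of $\hat w_\varepsilon-w^0$ on the boundary of the octagon is $O(1/M)$. Arc length on this boundary is uniformly comparable to Euclidean distance, since the octagon is convex with inradius comparable to its diameter. By Lipschitz extension we can thus define $\hat w_\varepsilon$ inside the octagon so that
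$$|\nabla\hat w_\varepsilon-\nabla w^0|\le C/M. \tag{21}$$
For large $M$, the gradient of $\hat w_\varepsilon$ takes values in a fixed compact subset of $\{\det>0\}$. Moreover, $\hat w_\varepsilon=u+O(\varepsilon)$.

*The deformation.* Set $w_\varepsilon=\hat w_\varepsilon\circ\Psi_\varepsilon$. Preimages of null sets under $\Psi_\varepsilon$ are null by the area formula, so the chain rule holds a.e. Since $\Psi_\varepsilon(z)=(1+\delta)z+O(\varepsilon)$, the maps $w_\varepsilon$ satisfy the hypotheses of Lemma 7, with $\Lambda$ independent of $\varepsilon$.

On each stiff tile, $w_\varepsilon$ is a rigid motion outside the corner triangles. By (V₊) and Lemma 8(iii),
$$\int_{\Omega\cap\Sigma_\varepsilon}V_\varepsilon(\nabla w_\varepsilon)\le C\varepsilon^{-\beta}\delta^2/N=CM^2\varepsilon^{2-\beta/2}. \tag{22}$$
With $\gamma_\varepsilon=\gamma(\cdot/\varepsilon)$, (W) and Lemma 8(ii) give
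$$W^{qc}(\nabla w_\varepsilon)\le C(1+\gamma_\varepsilon^2),\qquad\int_U\gamma_\varepsilon^2\le C\delta^2N=CM^2\varepsilon^{2-\beta/2}. \tag{23}$$
So the energy is bounded for all $\beta\le4$. By Lemma 7, this proves Theorem 1(c) for $p=2$.

If $\beta<4$, then $M^2\varepsilon^{2-\beta/2}\to0$. The stiff energy (22) tends to zero, and by (23) the functions $W^{qc}(\nabla w_\varepsilon)$ are equi-integrable.

For small $\delta$, the map $\Psi$ sends any fixed compact subset of a soft tile into the central rectangle of the corresponding octagon. Since $\Psi(z+k)=\Psi(z)+(1+\delta)k$, this holds in all cells simultaneously. On the central rectangle, $\nabla w^0$ differs by $O(\delta)$ from the value of $F_\varepsilon$ on the corresponding soft tile. Hence (21), Lemma 8(i) and $M\to\infty$ show that $\nabla w_\varepsilon-F_\varepsilon\to0$ in measure on $\Pi_\varepsilon$.

Together with (8), this gives (15). Thus (16) also holds for $p=2$.

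## 7. Proof of Theorem 2

*Lower bounds.* Let $u_\varepsilon\to u$ in $L^p_0$ with $\liminf I_\varepsilon(u_\varepsilon)<\infty$. A subsequence realizing the lower limit satisfies (1). Proposition 5 gives $u\in\mathcal C$ and the lower bound in (b). Together with Proposition 4(iii) it gives the lower bound in (a), and together with Proposition 6 it gives the lower bound in (c).

*Upper bounds.* For affine $u\in\mathcal C$, the upper bound is (10) if $|u'|>m$, and is trivial if $|u'|=m$. This completes the proof of (a).

In (b) and (c), $W^{qc}$ inherits frame indifference from $W$. Since $\mathcal W$ is symmetric,
$$\mathcal W(s_+,t_+)=\mathcal W(1,e^{i\phi})=\mathcal W(e^{i\phi},1)=\mathcal W(1,e^{-i\phi})=\mathcal W(s_-,t_-).$$
So both signs give $W_{\rm hom}$. For regular $u$, the upper bound in (b) is then (16). The upper bound in (c) follows from (17) by choosing the better sign and letting $\tau\to0$.

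Finally, let $u\in\mathcal C$ be any non-affine map. For $0<\tau<1$, put
$$u_\tau(z)=\tau^{-1}u\big(z_0+\tau(z-z_0)\big)+c_\tau,$$
where $c_\tau$ makes the mean zero. Since $\Omega$ is strictly star-shaped and $m<|u'|<1$ in $\Omega$, the map $u_\tau$ is regular. As $|u'|\le1$, we have $u_\tau\to u$ uniformly when $\tau\uparrow1$. A change of variables gives
$$\int_\Omega W_{\rm hom}(u_\tau')\le\tau^{-2}\int_\Omega W_{\rm hom}(u'),$$
and, in case (c), $\mathcal H(u_\tau)\le\tau^{p-2}\mathcal H(u)$. The $\Gamma$-upper limit is lower semicontinuous, so letting $\tau\uparrow1$ proves the upper bound at $u$. ∎

## References

[BK] L. V. Berlyand, S. M. Kozlov, Asymptotics of the homogenized moduli for the elastic chess-board composite, *Arch. Ration. Mech. Anal.* 118 (1992), 95–112.

[CCHR] M. Czajkowski, C. Coulais, M. van Hecke, D. Z. Rocklin, Conformal elasticity of mechanism-based metamaterials, *Nat. Commun.* 13 (2022), 211; arXiv:2103.12683.

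[CD] S. Conti, G. Dolzmann, On the theory of relaxation in nonlinear elasticity with constraints on the determinant, *Arch. Ration. Mech. Anal.* 217 (2015), 413–437.

[CS] S. Conti, B. Schweizer, Rigidity and Gamma convergence for solid-solid phase transitions with SO(2) invariance, *Comm. Pure Appl. Math.* 59 (2006), 830–868.

[DEK] W.-P. Düll, D. Engl, C. Kreisbeck, A variational perspective on auxetic metamaterials of checkerboard-type, *Arch. Ration. Mech. Anal.* 248 (2024), 46. Numbering refers to arXiv:2303.16159.

[Du] R. J. Duffin, Basic properties of discrete analytic functions, *Duke Math. J.* 23 (1956), 335–363.

[Dy] A. M. Dykhne, Conductivity of a two-dimensional two-phase system, *Sov. Phys. JETP* 32 (1971), 63–65.

[FG] I. Fonseca, W. Gangbo, *Degree Theory in Analysis and Applications*, Oxford University Press, 1995.

[FJM] G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002), 1461–1506.

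[Ke] J. B. Keller, A theorem on the conductivity of a composite medium, *J. Math. Phys.* 5 (1964), 548–549.

[LK] X. Li, R. V. Kohn, A nonlinear homogenization-based perspective on the soft modes and effective energies of some conformal metamaterials, arXiv:2509.16907.

[Mü] S. Müller, Higher integrability of determinants and weak convergence in $L^1$, *J. Reine Angew. Math.* 412 (1990), 20–34.

[Se] P. Seppecher, Homogenization of highly contrasted elastic checkerboards, conference abstract, eventos.fct.unl.pt/cvamascar/files/seppecher_pierre.pdf.

[Z+] Y. Zheng, I. Niloy, P. Celli, I. Tobasco, P. Plucinsky, Continuum field theory for the deformations of planar kirigami, *Phys. Rev. Lett.* 128 (2022), 208003.
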